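\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\gota}{\mathfrak{a}}
\DeclareMathOperator{\divv}{div}

\begin{document}

\begin{center}
{\large\bf A short proof of a Friedlander type estimate \\ for Stokes operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{list}{}{\leftmargin=1.8cm \rightmargin=1.8cm \parsep=0pt}
\item
\small
{\sc Abstract}.
Let $d \geq 2$ and consider the Stokes operator on a bounded Lipschitz domain in $\Ri^d$.
Write $\lambda_n^N$ for its $n$-th Neumann eigenvalue and $\lambda_n^D$ for its
$n$-th Dirichlet eigenvalue.
Denis and ter Elst proved that $\lambda_{n+1}^N < \lambda_n^D$.
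We give a short and elementary proof, which shows that even
\[
\lambda_{n+d}^N < \lambda_n^D
\]
for every $n \in \Ni$.
\end{list}

{\let\thefootnote\relax\footnotetext{
\begin{tabular}{@{}l}
{\em Mathematics Subject Classification}. 35P15, 47A75, 76D07.\\
{\em Keywords}. Stokes operator, eigenvalue inequalities, sesquilinear forms.
\end{tabular}}}

\section{Introduction} \label{S1}

On a bounded Lipschitz domain in $\Ri^d$ with $d \geq 2$, the Neumann and Dirichlet
eigenvalues of the Laplacian satisfy
\begin{equation}
\lambda_{n+1}^N < \lambda_n^D
\label{e1}
\end{equation}
for every $n \in \Ni$.
Early results of this kind are due to P\'olya \cite{Polya} and Payne \cite{Payne}.
Friedlander \cite{Friedlander} obtained the non-strict inequality on $C^1$ domains by
means of the Dirichlet-to-Neumann operator, and Arendt--Mazzeo \cite{ArM} developed that
approach for Lipschitz domains.
Filonov \cite{Filonov} found a variational proof of (\ref{e1}), in which a plane wave is
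added to a trial space of Dirichlet eigenfunctions.
Larger shifts of the index are known under geometric assumptions.
Levine--Weinberger \cite{LW} proved $\lambda_{n+d}^N \leq \lambda_n^D$ on convex domains
and Rohleder \cite{Rohleder} proved $\lambda_{n+2}^N < \lambda_n^D$ on simply connected
planar domains.
Filonov's method was used by Kelliher \cite{Kelliher} and Zhang \cite{Zhang} to compare
the Dirichlet Stokes operator with the planar Dirichlet Laplacian and with the curl curl
operator, respectively.

Denis--ter Elst \cite{DE} established (\ref{e1}) for the Neumann Stokes operator $A^N$ and
the Dirichlet Stokes operator $A^D$ on a bounded Lipschitz domain $\Omega$.
Formally, both eigenvalue problems read
\[
- \Delta u + \nabla \pi = \lambda \, u
\quad \mbox{and} \quad
\divv u = 0
\quad \mbox{in } \Omega ,
\]
with boundary condition $\partial_\nu u = \pi \, \nu$ for $A^N$ and $u = 0$ for $A^D$.
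Here $\nu$ is the outer unit normal.
Their proof goes through a Stokes Dirichlet-to-Neumann graph, norm resolvent convergence
of Robin operators, a Birman--Schwinger principle and unique continuation.
The purpose of this note is to give a proof that needs none of these.
It yields the stronger inequality
\begin{equation}
\lambda_{n+d}^N < \lambda_n^D
\label{e2}
\end{equation}
for every $n \in \Ni$.

The reason for (\ref{e2}) is that a divergence free vector field which vanishes on the
boundary has mean zero.
The constant vector fields are therefore $d$ independent eigenvectors of $A^N$, with
eigenvalue zero, which are orthogonal to the entire form domain of~$A^D$.
So the usual comparison of Neumann and Dirichlet eigenvalues can start after these $d$
eigenvalues.
Equality is excluded by taking a Fourier transform.
This is also simpler than adapting Filonov's proof to the Stokes operator.
There one has to enlarge the trial space, control the mixed terms, and select from
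infinitely many independent plane waves one that avoids both the trial space and a Neumann
eigenspace.
Here the Dirichlet eigenvectors are the only trial functions.

The ingredients have appeared before.
Deriving strictness from the absence of Neumann eigenvectors with zero boundary values is
an idea of Filonov \cite{Filonov}, and this absence was proved for the Stokes operator in
\cite{DE}, where divergence free plane waves occur as well.
The mean zero property is classical.
It is used in the proof of \cite{Zhang} Theorem~1.3 to bound the first curl curl
eigenvalue from below by the second eigenvalue of the Neumann Laplacian.
The relation $\xi \cdot \hat u(\xi) = 0$ underlies the estimates of Ilyin \cite{Ilyin} for
Stokes eigenvalues.
We have not found in the literature the observation that the constant fields account for
the shift in the index, nor the inequality (\ref{e2}).

Section~\ref{S2} contains the comparison argument, stated for forms in
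Theorem~\ref{tabstract}.
In Section~\ref{S3} we check its two hypotheses for the Stokes operators, which gives the
main result, Theorem~\ref{tmain}.
Two supplements follow: the shift tends to infinity with $n$, and (\ref{e2}) holds for the
other Neumann conditions treated in \cite{DE}.

\section{An abstract comparison theorem} \label{S2}

We start with the standard facts on forms that we use.
Let $V$ and $H$ be Hilbert spaces, with $V$ infinite dimensional and compactly embedded
in~$H$.
Let $\gota$ be a positive symmetric sesquilinear form on $V$ which is {\bf closed}, that
is, $(\gota(u,u) + \|u\|_H^2)^{1/2}$ is an equivalent norm on~$V$.
Write $\overline V$ for the closure of $V$ in $H$.
The {\bf operator $A$ associated with $\gota$} acts in $\overline V$.
For $u,f \in \overline V$ one has $u \in D(A)$ and $A u = f$ precisely when $u \in V$ and
$\gota(u,v) = (f,v)_H$ for all $v \in V$.
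This operator is positive and self-adjoint with compact resolvent.
So $\overline V$ has an orthonormal basis $e_1,e_2,\ldots$ of eigenvectors of $A$, with
eigenvalues $0 \leq \lambda_1 \leq \lambda_2 \leq \ldots$ tending to infinity.
For any such basis
\begin{equation}
\gota(u,u) = \sum_{k=1}^\infty \lambda_k \, |(u,e_k)_H|^2
\label{eexp}
\end{equation}
for all $u \in V$.
See \cite{Kato} Theorems~VI.2.1 and VI.2.23.
Eigenvalues are always listed in this way, in increasing order and with multiplicity.

\begin{thm} \label{tabstract}
Let $V$, $H$ and $\gota$ be as above, let $V_D$ be an infinite dimensional closed subspace
of $V$ and let $m \in \Ni$.
Denote by $A^N$ and $A^D$ the operators associated with $\gota$ and
$\gota|_{V_D \times V_D}$, and by $\lambda_n^N$ and $\lambda_n^D$ their eigenvalues.
Assume that
\begin{itemize}
\item[{\rm (I)}]
no eigenvector of $A^N$ belongs to $V_D$, and
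\item[{\rm (II)}]
$\ker A^N$ has an $m$-dimensional subspace which is orthogonal to $V_D$ in $H$.
\end{itemize}
Then $\lambda_{n+m}^N < \lambda_n^D$ for every $n \in \Ni$.
\end{thm}
\begin{proof}
Choose the eigenbasis $e_1,e_2,\ldots$ of $A^N$ such that $e_1,\ldots,e_m$ span the
subspace in~(II).
Put $\lambda = \lambda_n^D$ and suppose that $\lambda \leq \lambda_{n+m}^N$.
The span of the first $n$ eigenvectors of $A^D$ contains a vector $u \neq 0$ which is
orthogonal to the $n-1$ vectors $e_k$ with $m < k < n+m$.
Then $u \in V_D$ and $\gota(u,u) \leq \lambda \, \|u\|_H^2$.
By (II) the vector $u$ is orthogonal to $e_1,\ldots,e_m$ too.
Hence (\ref{eexp}) gives
\[
0 \geq \gota(u,u) - \lambda \, \|u\|_H^2
= \sum_{k = n+m}^\infty (\lambda_k^N - \lambda) \, |(u,e_k)_H|^2 .
\]
No term in the sum is negative, so all terms vanish.
Thus $u$ is a linear combination of those $e_k$ for which $\lambda_k^N = \lambda$.
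This contradicts~(I).
\end{proof}

\section{The Stokes operators} \label{S3}

Throughout this section $d \geq 2$ and $\Omega \subset \Ri^d$ is non-empty, open and
bounded, with Lipschitz boundary.
Connectedness is not needed.
Put $H = L_2(\Omega,\Ci^d)$,
\[
V = \{ u \in H^1(\Omega,\Ci^d) : \divv u = 0 \} ,
\qquad
V_D = V \cap H^1_0(\Omega,\Ci^d)
\]
and
\[
\gota(u,v) = \sum_{k,l=1}^d \int_\Omega \partial_k u_l \; \overline{\partial_k v_l}
\]
for $u,v \in V$.
The form $\gota$ is positive, symmetric and closed, and $V$ is compactly embedded in $H$
by Rellich's theorem.
The closed subspace $V_D$ is the kernel of the trace on $V$.
It is infinite dimensional, since it contains
$(\partial_2 \psi, - \partial_1 \psi, 0, \ldots, 0)$ for all $\psi \in C_c^\infty(\Omega)$.
The {\bf Neumann Stokes operator} $A^N$ and the {\bf Dirichlet Stokes operator} $A^D$ are
the operators associated with $\gota$ and $\gota|_{V_D \times V_D}$.
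These are the definitions in \cite{DE} Section~3.
The equivalent descriptions with a pressure, which are derived there, play no role below.

For $a,b \in \Ci^d$ we write $a \cdot b = \sum_k a_k \, b_k$.
If $u \in V_D$, then $u \in H^1_0(\Omega,\Ci^d)$ and $\divv u = 0$, so integration by parts
gives
\begin{equation}
\int_\Omega u \cdot \nabla \varphi = 0
\qquad \mbox{and} \qquad
\gota(u,v) = - (u, \Delta v)_H
\label{eparts}
\end{equation}
for all $\varphi \in C^\infty(\Ri^d)$ and all $v \in V$ which extend smoothly to $\Ri^d$.

We can now prove the main result.
It contains \cite{DE} Theorem~3.7.

\begin{thm} \label{tmain}
The eigenvalues of the Neumann and Dirichlet Stokes operators on $\Omega$ satisfy
\[
\lambda_{n+1}^N \leq \lambda_{n+d}^N < \lambda_n^D
\]
for every $n \in \Ni$.
\end{thm}
\begin{proof}
We apply Theorem~\ref{tabstract} with $m = d$.

`(I)'.
Suppose that $u \in V_D \cap D(A^N)$ and $A^N u = \lambda \, u$.
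Let $\hat u(\xi) = \int_\Omega e^{-i \xi \cdot x} \, u(x) \, dx$ be the Fourier transform
of the extension of $u$ by zero.
Fix $\xi \in \Ri^d$.
The choice $\varphi(x) = e^{-i \xi \cdot x}$ in (\ref{eparts}) gives
$\xi \cdot \hat u(\xi) = 0$.
So the field $v(x) = e^{i \xi \cdot x} \, \hat u(\xi)$ belongs to $V$.
Since $(u,v)_H = |\hat u(\xi)|^2$ and $- \Delta v = |\xi|^2 \, v$, we obtain
\[
\lambda \, |\hat u(\xi)|^2
= \gota(u,v)
= - (u,\Delta v)_H
= |\xi|^2 \, |\hat u(\xi)|^2 .
\]
Hence $\hat u$ vanishes outside the null set $\{ \xi : |\xi|^2 = \lambda \}$, and $u = 0$.

`(II)'.
The constant fields form a $d$-dimensional subspace of $\ker A^N$.
They are orthogonal to each $u \in V_D$, because $\varphi(x) = x_k$ in (\ref{eparts}) gives
$\int_\Omega u_k = 0$.
\end{proof}

The constant fields are the gradients of the linear functions.
Harmonic polynomials of higher degree give a larger shift once $n$ is large.

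\begin{prop} \label{pgap}
For every $m \in \Ni$ the inequality $\lambda_{n+m}^N < \lambda_n^D$ holds for all
sufficiently large $n \in \Ni$.
\end{prop}
\begin{proof}
Let $W$ be the span of the gradients of the harmonic polynomials $(x_1 + i x_2)^k$ with
$1 \leq k \leq m$.
Then $W \subset V$ and $\dim W = m$.
If $w \in W$, then $\overline w$ is a gradient and $\Delta w = 0$.
So $(u,w)_H = \gota(u,w) = 0$ for all $u \in V_D$ by (\ref{eparts}).
Choose $M$ such that $\gota(w,w) \leq M \, \|w\|_H^2$ for all $w \in W$.

Let $n$ be so large that $\lambda = \lambda_n^D > M$, and suppose that
$\lambda \leq \lambda_{n+m}^N$.
Let $F$ be the span of the first $n$ eigenvectors of $A^D$ and let $e_1,e_2,\ldots$ be an
eigenbasis of $A^N$ as in Section~\ref{S2}.
Since $\dim (F \oplus W) = n+m$, there are $u \in F$ and $w \in W$ such that $z = u + w$ is
non-zero and orthogonal to $e_1,\ldots,e_{n+m-1}$.
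Then
\begin{align*}
0 \leq \sum_{k=n+m}^\infty (\lambda_k^N - \lambda) \, |(z,e_k)_H|^2
& = \gota(u,u) - \lambda \, \|u\|_H^2 + \gota(w,w) - \lambda \, \|w\|_H^2 \\
& \leq (M - \lambda) \, \|w\|_H^2 .
\end{align*}
Hence $w = 0$ and every term in the sum vanishes.
So $z = u$ is an eigenvector of $A^N$ in $V_D$, which contradicts Condition~(I), verified
in the proof of Theorem~\ref{tmain}.
\end{proof}

Finally we treat the family of Neumann conditions in \cite{DE} Example~3.8.

\begin{exam} \label{xalpha}
For $\alpha \in (-1,1]$ and $u,v \in V$ set
\[
\gota_\alpha(u,v)
= \gota(u,v)
  + \alpha \sum_{k,l=1}^d \int_\Omega \partial_k u_l \; \overline{\partial_l v_k} .
\]
This form is positive, symmetric and closed.
For $|\alpha| < 1$ this follows from the bound
$|\gota_\alpha(u,u) - \gota(u,u)| \leq |\alpha| \, \gota(u,u)$.
For $\alpha = 1$ one has
$\gota_1(u,u) = \frac{1}{2} \sum_{k,l} \int_\Omega |\partial_k u_l + \partial_l u_k|^2$,
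and Korn's second inequality \cite{Nitsche} provides a $C > 0$ such that
$\|u\|_{H^1}^2 \leq C \, (\gota_1(u,u) + \|u\|_H^2)$ for all $u \in V$.
Let $A^N_\alpha$ be the operator associated with~$\gota_\alpha$.

Two integrations by parts show that
\[
\sum_{k,l=1}^d \int_\Omega \partial_k u_l \; \overline{\partial_l v_k}
= \int_\Omega (\divv u) \, \overline{\divv v}
= 0
\]
for all $u \in C_c^\infty(\Omega,\Ci^d)$ and $v \in V$.
By density the same holds for all $u \in H^1_0(\Omega,\Ci^d)$.
So $\gota_\alpha(u,v) = \gota(u,v)$ whenever $u \in V_D$ and $v \in V$.
Therefore the Dirichlet operator does not depend on $\alpha$.
Moreover, an eigenvector of $A^N_\alpha$ in $V_D$ would be an eigenvector of $A^N$, so
Condition~(I) holds.
The constant fields lie in $\ker A^N_\alpha$, so Condition~(II) holds with $m = d$.
By Theorem~\ref{tabstract} the inequality (\ref{e2}) remains valid with $A^N_\alpha$ in
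place of $A^N$.
\end{exam}

\end{document}
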